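\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsthm,mathtools,enumerate,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\ts}[2]{\mathsf{RT}^{#1}_{<\infty,#2}}
\newcommand{\is}[1]{\mathsf{I}\Sigma^0_{#1}}
\newcommand{\bs}[1]{\mathsf{B}\Sigma^0_{#1}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cat}{\mathrm{Cat}}
\newcommand{\smf}{{}^\smallfrown}
\DeclareMathOperator{\low}{low}

\title{The thin set theorem and arithmetical induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

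\begin{abstract}
The thin set theorem $\ts{n}{\ell}$ states that every finite coloring of the $n$-element subsets of $\Nb$ takes at most $\ell$ colors on some infinite set.  Miyata and Yokoyama showed that it implies $\Sigma^0_{n+1}$ bounding.  They asked whether it fails to imply $\Sigma^0_{n+1}$ induction once $\ell$ exceeds the Catalan number below which it is equivalent to arithmetical comprehension.  We settle this question for every $n$ and $\ell$.  The answer is governed by a different sequence $\tau_n = 1, 1, 2, 11, 172, \dots$, which counts iterated nestings of a path.  If $\ell < \tau_n$, then $\ts{n}{\ell}$ proves induction for all arithmetical formulas, and its first-order part is Peano arithmetic.  If $\ell \geq \tau_n$, then it does not prove $\Sigma^0_{n+1}$ induction.  Thus the answer is positive for $n \leq 3$ and negative for every $n \geq 4$.
\end{abstract}

\maketitle

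\section{Introduction}

Measuring the induction that follows from a partition theorem has been a theme of reverse mathematics since Hirst's thesis~\cite{Hirst}.  For Ramsey's theorem itself, the problem is only interesting for singletons and pairs.  By Jockusch's coding~\cite{Jockusch}, the theorem for triples already implies arithmetical comprehension ($\aca$), and with it induction for all arithmetical formulas.  The problem returns in higher exponents when solutions are allowed several colors.

\begin{Theorem}[The thin set theorem $\ts{n}{\ell}$]
For every $k$ and every $c \colon [\Nb]^n \to k$, there is an infinite $H \subseteq \Nb$ such that $c$ takes at most $\ell$ values on $[H]^n$.
\end{Theorem}

Throughout, $n$ and $\ell$ are standard positive integers.  Wang~\cite{Wang} discovered that $\ts{n}{\ell}$ does not imply $\aca$ when $\ell$ is large.  Cholak and Patey~\cite{CholakPatey} found the exact threshold, which is the Catalan number $\cat_{n-1}$.  Recently Miyata and Yokoyama~\cite{MiyataYokoyama} proved that $\ts{n}{\ell}$ implies the bounding scheme $\bs{n+1}$, however large $\ell$ is.  For $n \leq 2$, this cannot be improved to the induction scheme $\is{n+1}$.  The case $n = 1$ is classical, and the case $n = 2$ is due to Slaman and Yokoyama~\cite{SlamanYokoyama}.  Miyata and Yokoyama ask if the pattern continues.

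\begin{Question}[{\cite[Section~3]{MiyataYokoyama}}]\label{q-MY}
Is it true that $\rca + \ts{n}{\ell} \nvdash \is{n+1}$ whenever $\ell > \cat_{n-1}$?
\end{Question}

We decide the provability of $\is{n+1}$ for every pair $(n,\ell)$.  There is again a sharp threshold, but it is not the Catalan number.  It is a number $\tau_n$, defined by a recursion on finite trees in Section~\ref{sec-types}.
\[
\begin{array}{c|ccccc}
n & 1 & 2 & 3 & 4 & 5\\ \hline
\cat_{n-1} & 1 & 1 & 2 & 5 & 14\\
\tau_n & 1 & 1 & 2 & 11 & 172
\end{array}
\]

\begin{Theorem}\label{thm-main}
Let $n, \ell \geq 1$.
\begin{enumerate}
\item If $\ell < \tau_n$, then $\rca + \ts{n}{\ell} \vdash \is{k}$ for every $k$.
\item If $\ell \geq \tau_n$, then $\rca + \ts{n}{\ell} \nvdash \is{n+1}$.
\end{enumerate}
\end{Theorem}

We prove the first item in Section~\ref{sec-lower}.  The argument resembles an idea from the analysis of the Rival--Sands theorem by Fiori-Carones, Shafer, and Sold\`a~\cite{FSS}.  A solution to that theorem meets each neighborhood in at most one point or in infinitely many.  A finite configuration in the solution therefore certifies a fact about a limit.  They apply this to approximations that are themselves only approximated, and they extract information about the double jump that a comparison with $\aca$ does not register.  An omitted color provides certificates of the same kind.  We work with a tower of approximations and show that a set omitting one of $\tau_n$ patterns lowers the complexity of some layer of the tower by one jump.  Such a set need not compute the halting set, but it does raise the available induction by one level.

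We prove the second item in Sections~\ref{sec-partition} and~\ref{sec-model}.  Section~\ref{sec-partition} is purely combinatorial.  It shows that every finite coloring of the finite stages of such towers can be reduced to the same $\tau_n$ patterns.  Section~\ref{sec-model} applies this inside a nonstandard model in order to make the standard cut $\Sigma^0_{n+1}$-definable.

In summary, we obtain the following.
\begin{itemize}
\item For $\ell < \tau_n$, the first-order part of $\rca + \ts{n}{\ell}$ is Peano arithmetic (Corollary~\ref{cor-PA}).  For example, this holds of $\ts{4}{5}, \dots, \ts{4}{10}$, none of which implies $\aca$.

\medskip

\item The number $\tau_n$ bounds the colors needed in a partition theorem for iterated words (Theorem~\ref{thm-partition}).

\medskip

\item There is a model of $\rca + \ts{n}{\tau_n} + \neg\is{n+1}$ (Theorem~\ref{thm-model}).  For example, $\ts{3}{2}$ does not imply $\is{4}$.
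\end{itemize}

Several ingredients have precedents.  The first layer of our patterns is the Catalan structure found by Cholak and Patey~\cite{CholakPatey}.  Sequences of trees in which each is a nesting of the one before appear in the description of opetopes by Kock, Joyal, Batanin, and Mascari~\cite{KJBM}.  The orders $\leq_i$ of Section~\ref{sec-partition} are modeled on Montalb\'an's true stage relations~\cite{Montalban}, and the use of minimal idempotents is standard in Ramsey theory~\cite{HindmanStrauss}.  Chong, Slaman, and Yang~\cite{CSY} use a definable standard cut to separate Ramsey's theorem for pairs and two colors from $\is{2}$.  Towsner~\cite{Towsner} uses generic iterated limits to make external sets definable at a chosen level.

\section{Reverse mathematics preliminaries}\label{sec-prelim}

We follow~\cite{Simpson} for second-order arithmetic and~\cite{HajekPudlak} for fragments of arithmetic.  The schemes $\is{k}$ and $\bs{k}$ allow set parameters.  Over $\rca$, the scheme $\bs{k+1}$ lies strictly between $\is{k}$ and $\is{k+1}$.  We write $\omega$ for the standard numbers.  We use one result about the thin set theorem.

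\begin{Theorem}[Miyata and Yokoyama~\cite{MiyataYokoyama}]\label{thm-MY}
For all $n, \ell \geq 1$, $\rca + \ts{n}{\ell} \vdash \bs{n+1}$.
\end{Theorem}

A relation is $\Sigma_i(Y)$ if it has a $\Sigma^0_i$ definition whose only set parameter is $Y$.  Number parameters are always allowed.  We write $\preceq$ for the initial segment relation.  A sequence $F$ of finite words \emph{converges} to an infinite sequence $F'$ if each finite initial segment of $F'$ is extended by all but boundedly many terms of $F$.  The following facts are standard.

\begin{Proposition}[See {\cite[Sections~I.2 and~I.3]{HajekPudlak}}]\label{prop-facts}
Let $Y$ be a set in a model of $\rca + \is{n}$.
\begin{enumerate}
\item For $i < n$, the $\Delta_{i+1}(Y)$ sets form a model of $\rca$, and the relations that are $\Sigma^0_1$ over this model are $\Sigma_{i+1}(Y)$.
\item For $i + 1 < n$, an infinite sequence is $\Delta_{i+2}(Y)$ if and only if some $\Delta_{i+1}(Y)$ sequence converges to it.
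\end{enumerate}
\end{Proposition}

Both halves of Theorem~\ref{thm-main} concern words whose letters are again words.

\begin{Definition}\label{def-words}
Fix $n \geq 2$ and numbers $e < d$.  Let $W_n = \{e, e+1, \dots, d\}$, where $\preceq$ denotes the usual order.  For $i < n$, let $W_i$ be the set of finite words over the alphabet $W_{i+1}$, ordered by $\preceq$.
\end{Definition}

\section{Nestings and types}\label{sec-types}

A \emph{tree} is a partial order with a least element, its \emph{root}, in which the \emph{ancestors} (strict predecessors) of each point form a finite chain.  The parent of a non-root point $a$ is $a^-$.  A subset of a tree is \emph{connected} if it has a least element, again called its root, and contains every point lying between two of its points.  Connected sets are closed under meets.

\begin{Definition}
A \emph{nesting} of a tree $B$ is a family of connected subsets of $B$, called \emph{pieces}, with the following properties.
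\begin{enumerate}[(N1)]
\item $B$ is a piece, and each point lies in only finitely many pieces.
\item Two pieces that intersect are comparable under inclusion.
\item If $a < b < c$ in $B$, then some piece contains $b$ and exactly one of $a$ and $c$.
\end{enumerate}
A nesting is itself a tree under reverse inclusion.  It is \emph{proper} if no piece is a singleton.  For a non-root $a \in B$, let $a^*$ denote the smallest piece containing both $a$ and $a^-$.
\end{Definition}

\begin{Definition}
An \emph{$n$-type} is a sequence $(P_0, \dots, P_k)$ such that $P_0$ is the path $1 < 2 < \cdots < n$, each $P_{i+1}$ is a proper nesting of $P_i$, and $|P_k| = 1$.  Let $\tau_n$ be the number of $n$-types.
\end{Definition}

By (N2) we have $|P_{i+1}| < |P_i|$, so $k \leq n-1$ and $\tau_n$ is finite.  We regard the $P_i$ as disjoint, and we call the members of $P_i$ the \emph{points of level $i$}.

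Let $y$ be a piece in a proper nesting of a finite tree.  The \emph{parts} of $y$ are the maximal sets among the singletons and pieces properly contained in $y$.  They partition $y$ into at least two connected sets.  The \emph{main part} is the one containing the root of $y$, and the others are \emph{side parts}.

\begin{Lemma}\label{lem-parts}
The points $a$ with $a^* = y$ are exactly the roots of the side parts of $y$.  For each of them, $a^-$ lies in the main part of $y$.
\end{Lemma}

\begin{proof}
We have $a^* = y$ exactly when $a$ and $a^-$ lie in different parts of $y$.  Parts are connected, so this happens exactly when $a$ is the root of a side part.  If $a^-$ were also in a side part, then the root of $y$, $a^-$, and $a$ would form a chain meeting three different parts.  This contradicts (N3).
\end{proof}

Thus a proper nesting arises by deleting a non-empty set of edges, no two on a common branch, and then doing the same in each component that has more than one point.  Conversely, every family obtained in this way satisfies (N3), because the step that separates $a$ from $c$ deletes exactly one edge between them.

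For a finite tree $B$, put $\tau(B) = 1$ if $|B| = 1$.  Otherwise put $\tau(B) = \sum_N \tau(N)$, where $N$ ranges over the proper nestings of $B$.  Then $\tau_n$ is the value of $\tau$ on the path with $n$ points.  The proper nestings of this path are the $\cat_{n-1}$ binary bracketings.  We find $\tau_1 = \tau_2 = 1$ and $\tau_3 = 2$.  A root with two children has value $3$, so $\tau_4 = 4 \cdot 2 + 3 = 11$.  The two four-point trees with one binary branching both have value $14$, so $\tau_5 = 8 \cdot 11 + 6 \cdot 14 = 172$.  In general, $2^{n-2}$ of the bracketings are paths.  Hence
\[
\tau_n \geq 2^{\binom{n-1}{2}} \text{ for all $n$} \qquad\text{and}\qquad \tau_n \geq \cat_{n-1} + 2^{n-2} \text{ for $n \geq 4$}.
\]

We also need to list the points of a type in a convenient order.  For a point $a$, let $C_1 \supset \cdots \supset C_m$ be the pieces with root $a$, and recursively define the list
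\[
L(a) = L(C_1) \cdots L(C_m)\, a.
\]
The list $L(1) \cdots L(n)$ contains each point of the type once.  The words \emph{before} and \emph{after} refer to this list.  For a singleton part $z = \{x\}$, let $L(z)$ be the one-term list $x$.

\begin{Lemma}\label{lem-list}{\ }
\begin{enumerate}
\item The ancestors of $a$ come before $L(a)$, and so does $a^*$.  The pieces containing $a$ come before $a$.
\item If $z$ is the main part of $y$, then $L(z)$ starts immediately after $y$.  If $z$ is a side part with root $x$, then $L(x)$ starts with $L(z)$.
\item The first point of the list is the point of $P_k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We prove the claim about ancestors by induction on the level.  It is clear at level $0$.  Suppose that $y \supset a$ are pieces.  If they have the same root, then $y$ comes before $L(a)$ by definition.  Otherwise the root of $y$ is an ancestor of the root $x$ of $a$.  Then $y$ comes before its own root, which comes before $L(x)$, which includes $L(a)$.  The rest of (1) follows because each piece comes before its root.  Items (2) and (3) are immediate from the definition.
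\end{proof}

\section{Induction below the threshold}\label{sec-lower}

This section is devoted to the following theorem.

\begin{Theorem}\label{thm-high}
Let $n \geq 2$, and let $X$ be a set in a model of $\rca + \is{n}$.  There is an $X$-recursive coloring $c \colon [\Nb]^n \to \tau_n$ with the following property.  If $H$ is an infinite set of the model and $c$ omits a color on $[H]^n$, then every $\Sigma_{n-1}(X)$ relation is $\Delta_{n-1}(X \oplus H)$.
\end{Theorem}

We work in the model and use Definition~\ref{def-words} with $e = 0$ and $d = 1$.  Let $F_{n-1}$ be the characteristic sequence of a universal $\Sigma_{n-1}(X)$ set.  By Proposition~\ref{prop-facts}, there are sequences $F_{n-2}, \dots, F_0$ such that $F_i$ is $\Delta_{i+1}(X)$, has letters in $W_{i+1}$, and converges to $F_{i+1}$.  Call $\sigma \in W_i$ \emph{true} if $\sigma \prec F_i$.

For $i < n-1$ and non-empty $\sigma \preceq \rho$ in $W_i$, let $\mu(\sigma, \rho) \in W_{i+1}$ be the longest common initial segment of the last letter of $\sigma$ and all later letters of $\rho$.  If $\sigma$ is true, then $\mu(\sigma,\rho)$ has the same value for all sufficiently long true $\rho$.  We denote this value by $\mu(\sigma)$.  It is true.  For each true $q \in W_{i+1}$ there is a number $s(q) \geq 1$ such that, for non-empty true $\sigma \in W_i$,
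\[
\mu(\sigma) \succeq q \quad\text{if and only if}\quad |\sigma| \geq s(q).
\]
The functions $\sigma \mapsto \mu(\sigma)$ and $q \mapsto s(q)$ are $\Delta_{i+2}(X)$.

\begin{Definition}\label{def-real}
A \emph{realization} of a type $(P_0, \dots, P_k)$ in a set $H$ assigns a non-empty word $f(a) \in W_i$ to each $a \in P_i$ in such a way that
\begin{itemize}
\item if $a \in P_0$, then $f(a)$ is true and $|f(a)| \in H$;
\item if $a$ is not the root of its level, then $f(a^-) \prec f(a)$ and $\mu(f(a^-), f(a)) = f(a^*)$.
\end{itemize}
We then say that $\{|f(a)| : a \in P_0\}$ \emph{realizes} the type.
\end{Definition}

An $n$-element set realizes at most one type.  Indeed, suppose that we know $P_i$ and the values of $f$ on $P_i$.  Label the edge from $a^-$ to $a$ with $\mu(f(a^-), f(a))$.  As $f$ is strictly increasing on $P_{i+1}$, the value of $f$ at a piece $y$ is the shortest label inside $y$, and the edges of $y$ with this label are those that separate its parts.  Starting from $y = P_i$, we recover $P_{i+1}$ and the values of $f$ on it.  This procedure is recursive in $X$.  Let $c$ color each $n$-element set by the type that it realizes, or by a fixed type if there is none.

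Now let $H$ be infinite, and put $Y = X \oplus H$.  If some $F_{i+1}$ is $\Delta_{i+1}(Y)$, then taking limits shows that $F_{n-1}$ is $\Delta_{n-1}(Y)$, which is the desired conclusion.  So we assume that
\begin{equation}\label{eq-nonhigh}
F_{i+1} \text{ is not } \Delta_{i+1}(Y) \text{ for any } i < n-1,
\end{equation}
and we show that every type is realized in $H$.  The assumption is used only through the next lemma, which says that convergence cannot be certified.

\begin{Lemma}\label{lem-cert}
Let $i < n-1$, and let $R \subseteq W_{i+1} \times W_i$ be $\Sigma_{i+1}(Y)$.  Suppose that for every sufficiently long true $q$, there is a true $\sigma$ with $R(q,\sigma)$ and $\mu(\sigma) \succeq q$.  Then for arbitrarily long true $q$, there is a true $\sigma$ with $R(q,\sigma)$ and $\mu(\sigma) = q$.
\end{Lemma}

\begin{proof}
Suppose not.  Given a sufficiently long true $q$ and the number $s(q)$, search for a true $\sigma$ with $R(q,\sigma)$ and $|\sigma| \geq s(q)$.  Then $\mu(\sigma)$ properly extends $q$.  So the first $|q|+1$ entries of the last letter of $\sigma$ form a true word $q^+$.  Moreover $s(q^+) \leq |\sigma|$, so we can read $s(q^+)$ off $\sigma$.  Iterating this procedure gives a $\Delta_{i+1}(Y)$ definition of $F_{i+1}$, whose correctness follows by $\Delta_{i+2}(Y)$ induction.  This contradicts~\eqref{eq-nonhigh}.
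\end{proof}

Fix a type $(P_0, \dots, P_k)$.  We build a realization in the order of the list.  The difficulty is that the value of a piece $y$ must be chosen first, whereas several edges must later receive exactly that value as their label.  We therefore look for a value that serves all such later demands.  If there were none, then the unmet demands would be certificates of the kind that Lemma~\ref{lem-cert} forbids.

An \emph{attempt} is a function on an initial segment of the list that satisfies Definition~\ref{def-real} at the points of its domain.  This makes sense by Lemma~\ref{lem-list}.  The first point outside the domain of an incomplete attempt is either some $x \in P_0$ or a member of $L(C)$ for a unique $C \in P_1$.  The \emph{horizon} of the attempt is $x$ in the first case and the greatest element of $C$ in the second.  The attempt is \emph{extendible} if, for every $s$, it extends to an attempt that ends at its horizon and whose new values of level $0$ are all longer than $s$.  Extendibility is $\Pi_2(Y)$.

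\begin{Definition}
We define three properties of an attempt $f$ by recursion on the level.  Here $a \in P_i$, and $f$ is defined at least on the points before $L(a)$.
\begin{itemize}
\item If $i = 0$, then $f$ \emph{reaches} $a$.  If $i \geq 1$, then $f$ \emph{reaches} $a$ if $f$ enters the root of the piece $a$, $f(y)$ is true for each ancestor $y$ of $a$, and $f$ is good at each ancestor whose main part includes $a$.

\medskip

\item $f$ \emph{enters} $a$ if $f$ reaches $a$ and either $a$ is the root of $P_i$ or $\mu(f(a^-)) = f(a^*)$.

\medskip

\item Let $y \in P_{i+1}$, and suppose that $f(y)$ is defined and true.  If $i = 0$, then $f$ is \emph{good} at $y$.  If $i \geq 1$, then $f$ is \emph{good} at $y$ if the following holds for each $x$ with $x^* = y$.  Let $g$ be any attempt whose domain is the set of points before $L(x)$ and that agrees with $f$ up to and including $y$.  If $g$ reaches $x$ and $\mu(g(x^-)) \succeq f(y)$, then $g$ is extendible.
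\end{itemize}
\end{Definition}

All three properties pass to extensions of $f$.  By induction on $i$, reaching a point of level $i$ is $\Delta_{i+1}(Y)$, while entering a point of level $i$ and being good at a point of level $i+1$ are $\Delta_{i+2}(Y)$.  For goodness, note that once $s(f(y))$ is known, the existence of a counterexample $g$ is $\Sigma_{i+1}(Y)$ because $i \geq 1$.

\begin{Lemma}\label{lem-extend}
Let $a \in P_i$ with $i \geq 1$, and let $f$ be an attempt whose domain is the set of points before $a$.  Suppose that $f$ enters $a$, that $f(y)$ is true for each piece $y$ containing $a$, and that $f$ is good at each piece whose main part contains $a$.  Then $f$ is extendible.
\end{Lemma}

\begin{proof}
We use external induction on the position of $a$, starting from the end of the list.  Let $f_q$ extend $f$ by $f_q(a) = q$.  For every sufficiently long true $q \in W_i$, the function $f_q$ is an attempt because $f$ enters $a$, and $\mu(q) \succeq f(y)$ for each piece $y$ containing $a$.  We consider only such $q$.

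\emph{Claim.}  Let $z$ be a part of $a$ with root $x$.  Let $g \supseteq f_q$ be an attempt whose domain is the set of points before $L(z)$.  Suppose that $g$ enters $x$ and that, if $z$ is the main part, $g$ is good at $a$.  Then $g$ is extendible.

The pieces properly including $z$ are $a$ and its ancestors.  Their values are true, and $g$ is good at those whose main part includes $z$.  If $z$ is a piece, then $g$ therefore reaches $z$.  By Lemma~\ref{lem-parts}, $a = z^-$ lies in the main part of $z^*$, so $f$ is good at $z^*$.  As $\mu(q) \succeq f(z^*)$, it follows that $g$ is extendible.  If $z = \{x\}$ and $i \geq 2$, then the induction hypothesis applies to $x$ and $g$.  If $z = \{x\}$ and $i = 1$, then we may assign to $x$ any sufficiently long true word whose length is in $H$, because $g$ enters $x$.  This proves the claim.

First suppose that $i \geq 2$.  We show that some $f_q$ is good at $a$.  Let $R(q,\sigma)$ say that there are an $x$ with $x^* = a$ and a non-extendible attempt $g \supseteq f_q$, defined exactly on the points before $L(x)$, such that $g$ reaches $x$ and $g(x^-) = \sigma$.  This relation is $\Sigma_i(Y)$.  If no $f_q$ were good at $a$, then Lemma~\ref{lem-cert} would provide such $q$, $x$, and $g$ with $\mu(g(x^-)) = q$.  But then $g$ enters $x$, which is the root of a side part of $a$.  This contradicts the claim.  So some $f_q$ is good at $a$, and it is extendible by the claim for the main part.  It has the same horizon as $f$, so $f$ is extendible.

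Now suppose that $i = 1$.  Then $a$ is an interval with two parts.  Let $x$ be the root of the side part, so that $x^-$ is the greatest element of the main part.  Fix $s$.  Let $R(q,\sigma)$ say that $f_q$ extends to an attempt $g$ that ends with $g(x^-) = \sigma$ and whose new values of level $0$ are longer than $s$.  This relation is $\Sigma_1(Y)$.  It satisfies the hypothesis of Lemma~\ref{lem-cert} by the claim for the main part.  We obtain such $q$ and $g$ with $\mu(g(x^-)) = q$.  Then $g$ enters $x$.  By the claim for the side part, $g$ extends to the greatest element of $a$ with new values of level $0$ longer than $s$.  Thus $f$ is extendible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-high}]
Apply Lemma~\ref{lem-extend} to the empty attempt and the point of $P_k$.  The hypotheses hold vacuously, and the horizon is the last point of the list.  So under assumption~\eqref{eq-nonhigh}, every type is realized in $H$, and $c$ omits no color on $[H]^n$.
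\end{proof}

\begin{Corollary}\label{cor-PA}
If $\ell < \tau_n$, then $\rca + \ts{n}{\ell}$ proves $\is{k}$ for every $k$, and its first-order part is Peano arithmetic.
\end{Corollary}

\begin{proof}
A model of the theory satisfies $\is{n}$ by Theorem~\ref{thm-MY}.  Suppose that it satisfies $\is{k}$, where $k \geq n$, and let $X$ be one of its sets.  By $\ts{n}{\ell}$ and Theorem~\ref{thm-high}, there is a set $Y$ such that every $\Sigma_{n-1}(X)$ relation is $\Delta_{n-1}(Y)$.  Then every $\Sigma_{k+1}(X)$ relation is $\Sigma_k(Y)$ and so satisfies induction.  Hence the model satisfies $\is{k+1}$.  For the last claim, recall that $\aca$ proves $\ts{n}{1}$ and is conservative over Peano arithmetic~\cite[Sections~III.7 and~IX.1]{Simpson}.
\end{proof}

\section{A partition theorem for iterated words}\label{sec-partition}

This section takes place in ordinary mathematics.  Fix $n \geq 2$ and $e < d$, and write $W$ or $W^{e,d}$ for the set $W_0$ of Definition~\ref{def-words}.  For $r \in W$, put $r[0] = r$.  For $i < n$, let $r[i+1]$ be the last letter of $r[i]$, or the root of $W_{i+1}$ if $r[i]$ is empty.  One may think of $r[i]$ as the guess that $r$ makes about the $i$th limit.

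\begin{Definition}{\ }
\begin{itemize}
\item Write $r \leq_0 t$ if $r \preceq t$.  For $i < n$, write $r \leq_{i+1} t$ if $r \leq_i t$ and every letter of $t[i]$ beyond $r[i]$ is $\succeq r[i+1]$.

\medskip

\item For $r \leq_{n-1} t$, let $\low(r,t)$ be the least of $d$ and the letters of $t[n-1]$ beyond $r[n-1]$.

\medskip

\item A \emph{morphism} $W^{e',d} \to W^{e,d}$ is a map that preserves $\leq_0$, $\leq_{n-1}$, and the values of $\low$.
\end{itemize}
\end{Definition}

By induction, $r \leq_i t$ implies $r[i] \preceq t[i]$, and each $\leq_i$ is a partial order with least element $\emptyset$.  If $r \leq_i t$ and $r[i] = t[i]$, then $r \leq_j t$ for all $j$.  Directly from the definition,
\begin{equation}\label{eq-club}
\text{if } r \leq_i t \leq_i u \text{ and } r \leq_{i+1} u, \text{ then } r \leq_{i+1} t.
\end{equation}

\begin{Theorem}\label{thm-partition}
Let $c$ be a function with finite range on the $n$-tuples from $W$.  There are a morphism $\psi \colon W \to W$ and a map $h \colon W \to W$ such that
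\begin{itemize}
\item $\psi(s) \preceq h(s) \preceq \psi(t)$ whenever $s \prec t$;
\item $c(h(x_1), \dots, h(x_n))$ takes at most $\tau_n$ values on the chains $x_1 \prec \cdots \prec x_n$.
\end{itemize}
\end{Theorem}

The proof has three steps.  We first equip $W$ with a sequence of nestings, so that each chain has a type.  Next we find ultrafilters that describe how to retract a guess, chosen so that a retraction erases the effect of whatever it retracts.  Finally we build $\psi$ and $h$ from retractions.  Enough is erased that the color of a chain depends only on its type.

\begin{Lemma}\label{lem-nest}
There are trees $B_0 = (W, \preceq), B_1, \dots, B_{n-1}$, each a nesting of the one before, and maps $\iota_i \colon W \to B_i$ and $\pi_i \colon B_i \to W$ with the following properties.
\begin{enumerate}
\item $\iota_0$ and each $\pi_i \circ \iota_i$ are the identity, and $\pi_i$ sends the root to $\emptyset$.
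\item $\iota_{i+1}(s)$ is a piece with root $\iota_i(s)$.
\item If $s \leq_i t$, then $\iota_i(s) \leq \iota_i(t)$.  If $a \leq b$ in $B_i$, then $\pi_i(a) \leq_i \pi_i(b)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $B_i$, $\iota_i$, and $\pi_i$ are given.  Write $a \sqsubseteq b$ if $a \leq b$ and $\pi_i(a) \leq_{i+1} \pi_i(b)$.  By~\eqref{eq-club}, if $a \leq b \leq c$ and $a \sqsubseteq c$, then $a \sqsubseteq b$.  So $\sqsubseteq$ is a tree order on $B_i$ with the same root.  Let $p(a)$ be the $\sqsubseteq$-parent of $a$.  Let $B_{i+1}$ consist of the sets
\[
C_a = \{b : a \sqsubseteq b\} \qquad\text{and, for non-root $a$,}\qquad C'_a = \{b \geq a : p(a) \sqsubseteq b\}.
\]
Both are connected with root $a$, and $C_a \subseteq C'_a$.  Property (N1) follows.

For (N2), suppose that pieces $Y$ and $Z$ with roots $a < b$ intersect.  Then $b \in Y$.  Write $Y = \{c \geq a : q \sqsubseteq c\}$, where $q$ is $a$ or $p(a)$.  Then $q \sqsubseteq p(b)$, so $Z \subseteq C'_b \subseteq Y$.

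For (N3), let $a < b < c$, and let $q$ be the $\sqsubseteq$-meet of $a$ and $b$.  If $c \notin C_q$, then $C_q$ is as required.  Otherwise take $u \sqsubseteq b$ with $p(u) = q$.  Then $C'_u$ contains $b$ and $c$.  It omits $a$, because $u \leq a$ would give $u \sqsubseteq a$.

Finally, put $\iota_{i+1}(s) = C_{\iota_i(s)}$, and let $\pi_{i+1}(Y)$ be the image under $\pi_i$ of the $\sqsubseteq$-meet of $Y$.
\end{proof}

Let $\beta W$ be the space of ultrafilters on $W$.  An \emph{arrow} is a function $P \colon W \to \beta W$.  For $p \in \beta W$, put $pP = \lim_{t \to p} P(t)$.  This is continuous in $p$, and it only requires $P$ to be defined on a set in $p$.  The product $(PQ)(r) = P(r)Q$ makes the arrows a compact Hausdorff semigroup in which $PQ$ is continuous in $P$.  Every non-empty closed subsemigroup $S$ therefore contains an idempotent $E$ such that $ESE$ is a group~\cite[Chapters~1 and~2]{HindmanStrauss}.

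\begin{Lemma}\label{lem-arrows}
For each $r \in W$, there are sets $K_0(r) \supseteq \cdots \supseteq K_n(r)$ of ultrafilters, an ultrafilter $U(r) \in K_n(r)$, and ultrafilters $D^j_w(r) \in K_{j-1}(r)$ for $1 \leq j \leq n$ and $w \preceq r[j]$, with the following properties.
\begin{enumerate}[(a)]
\item\label{it-supp} $D^j_w(r)$ concentrates on the $t \geq_{j-1} r$ such that $t[j] = w$ and all letters of $t[j-1]$ beyond $r[j-1]$ are $\succeq w$.  Also, $U(r)$ concentrates on the $t \geq_n r$ with $t[n] = d$.
\item\label{it-DD} $D^j_{w'}(r) D^j_w = D^j_w(r)$ for $w \preceq w' \preceq r[j]$.
\item\label{it-KD} $p D^j_w = D^j_w(r)$ for $p \in K_j(r)$ and $w \preceq r[j]$.
\item\label{it-KE} $p E^j = p$ for $p \in K_j(r)$, where $E^j(t) = D^j_{t[j]}(t)$.
\item\label{it-U} $U(r) D^n_w U = U(r)$ for $r[n] \leq w \leq d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Call $P$ an \emph{$i$-arrow} if $P(r) \in K_i(r)$ for all $r$.  We define closed sets $K_i(r)$ by recursion so that
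\begin{enumerate}[(K1)]
\item each $p \in K_i(r)$ concentrates on $\{t : r \leq_i t\}$;
\item if $p \in K_i(r)$ and $P$ is an $i$-arrow, then $pP \in K_i(r)$;
\item for each $\sigma \succeq r[i]$, some $p \in K_i(r)$ concentrates on $\{t : t[i] = \sigma\}$.
\end{enumerate}
Let $K_0(r)$ consist of all ultrafilters that concentrate on $\{t : r \preceq t\}$.

Suppose that $K_i$ is given, and let $j = i+1$.  Let $S$ consist of the $i$-arrows $P$ such that each $P(r)$ concentrates on $\{t \geq_j r : t[j] = r[j]\}$.  This is a closed semigroup, and it is non-empty by (K3).  Choose an idempotent $E \in S$ such that $ESE$ is a group.  By (K3), choose an $i$-arrow $\delta$ that appends the parent of $r[j]$ to the word $r[i]$ whenever $r[j]$ is not the root.  If $w$ lies $m$ steps below $r[j]$, put
\[
D^j_w(r) = \bigl(E(\delta E)^m\bigr)(r).
\]
Then $E^j = E$, and (\ref{it-supp}) and (\ref{it-DD}) hold for $D^j$.  Let $K_j(r)$ consist of the $p \in K_i(r)$ that concentrate on $\{t : r \leq_j t\}$ and satisfy
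\[
pE = p \qquad\text{and}\qquad p D^j_{r[j]} = E(r).
\]
This set is closed, and (K1) and (\ref{it-KE}) hold.  For $p \in K_j(r)$ and $w \preceq r[j]$, item (\ref{it-DD}) gives
\[
pD^j_w = pD^j_{r[j]}D^j_w = E(r)D^j_w = D^j_w(r),
\]
which is (\ref{it-KD}).  If also $P$ is a $j$-arrow, then $pPE = pP$ by (\ref{it-KE}) and $pPD^j_{r[j]} = pD^j_{r[j]} = E(r)$ by (\ref{it-KD}).  So (K2) holds.

We check (K3).  For $\sigma = r[j]$, use $E(r)$.  By (K2), it remains to treat a child $\sigma$ of $w = r[j]$.  Let $X$ be an $i$-arrow that appends the letter $\sigma$ to $t[i]$ for every $t$.  Put $Q(t) = X(t)D^j_w$ if $t[j] = w$, and put $Q(t) = E(t)$ otherwise.  Then $Q \in S$ and $QE = Q$.  Let $R$ be the inverse of $EQE$ in $ESE$, and let $p = (RXE)(r)$.  This ultrafilter concentrates on the $t \geq_j r$ with $t[j] = \sigma$.  It satisfies $pE = p$ and
\[
pD^j_w = (RQ)(r) = (REQE)(r) = E(r).
\]
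So $p \in K_j(r)$, and the recursion is complete.

Finally, by (K3) let $V$ be an $n$-arrow that increases $r[n]$ by one whenever $r[n] < d$.  Put $U(r) = (E^nV^{d-r[n]})(r)$.  By (\ref{it-KD}) and (\ref{it-KE}), we have $U(r)D^n_w = (E^nV^{w-r[n]})(r)$ for $r[n] \leq w \leq d$.  Item (\ref{it-U}) follows.
\end{proof}

We now combine these ultrafilters into \emph{programs}.  A program is a finite list of instructions that act on a current word $r \in W$ and on variables $v_a$, one for each point $a$ of each $B_i$.  We regard the $B_i$ as disjoint.  For $a \in B_i$, the instruction $[a]$ stores $r[i]$ in $v_a$.  The other instructions are the \emph{moves} $U$ and $D^j_w$, where $w$ is a constant or a variable.  We write $D^j_a$ for $D^j_{v_a}$, and we write $D^j_\bot$ when $w$ is the root of $W_j$.

In a \emph{run}, each move replaces $r$ by some $t$ from the set described in Lemma~\ref{lem-arrows}(\ref{it-supp}).  A function of the variables that has finite range also has a \emph{limit value} over the program.  This is obtained by taking limits along the ultrafilters of the moves, with the first move outermost.

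For $a \in B_{n-1}$, let $\nu(a) = e$ if $a$ is the root, and let $\nu(a) = \low(\pi_{n-1}(a^-), \pi_{n-1}(a))$ otherwise.  Define
\begin{align*}
\Pi(a) &= D^n_{\nu(a)}\, U\, [a] && \text{for $a \in B_{n-1}$,}\\
\Pi(a) &= D^{i+1}_{a^*}\, \Pi(C_1) \cdots \Pi(C_m)\, D^{i+2}_\bot\, [a] && \text{for $a \in B_i$ with $i < n-1$.}
\end{align*}
Here $C_1 \supset \cdots \supset C_m$ are the pieces with root $a$, and $a^* = \bot$ if $a$ is the root.  Every move of $\Pi(a)$ uses an ultrafilter from $K_i$, where $i$ is the level of $a$.  Regard $\bot$ as lying below the root of each $B_i$.  For $a < b$, let $\Pi(a,b)$ be the concatenation of the programs $\Pi(x)$ for $a < x \leq b$, in increasing order.  For $x \in B_0$, the program $\Pi(\bot,x)$ is started at the empty word.

\begin{Lemma}\label{lem-run}
In every run of $\Pi(\bot,x)$ with $x \in B_0$, each move $D^j_w$ is made at a word $r$ with $w \preceq r[j]$.  Let $N(a)$ be the word at which $[a]$ is executed.  If $a \in B_i$ is not the root, then $N(a^-) \leq_i N(a)$.  If moreover $i = n-1$, then $\low(N(a^-), N(a)) = \nu(a)$.
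\end{Lemma}

\begin{proof}
We show the following for $a \in B_i$, by induction along the run.
\begin{enumerate}[(i)]
\item If $a$ is not the root, then $\Pi(a)$ starts at a word $r \geq_i N(a^-)$ with $r[i] = v_{a^-}$.
\item If $C$ is a piece containing $a$, then $N(C) \leq_{i+1} N(a)$.
\end{enumerate}
Item (i) is clear for $i = 0$.  It implies $N(a^-) \leq_i N(a)$, because all moves of $\Pi(a)$ go up in $\leq_i$.

Suppose that (i) holds for a non-root $a$ of level $i < n-1$.  Then $N(a^*) \leq_{i+1} N(a^-) \leq_{i+1} r$.  So the first move of $\Pi(a)$ is defined, and it leads to a word $t \geq_{i+1} N(a^*)$ with $t[i+1] = v_{a^*}$.  As $a^*$ is the parent of $C_1$, this is (i) for $C_1$.  Item (i) for $C_2, \dots, C_m$ is immediate.  The remaining moves of $\Pi(a)$ go up in $\leq_{i+1}$, which gives (ii).  The case of a root is the same, except that there is nothing to check about the first move.  Finally, if $a \in B_{n-1}$ is not the root, then (i) gives $r[n] = d$, and the claim about $\low$ follows from Lemma~\ref{lem-arrows}(\ref{it-supp}).
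\end{proof}

Let $A_0 = \{x_1 \prec \cdots \prec x_k\}$ be a chain in $B_0$.  For $i < n-1$, let $A_{i+1} \subse B_{i+1}$ contain, for each two distinct points of $A_i$, the smallest piece containing both.  By (N2), the smallest piece containing several given points of $A_i$ is already determined by two of them.  So each $A_i$ is closed under meets.  If $|A_i| \geq 2$, then the sets $C \cap A_i$ for $C \in A_{i+1}$ form a proper nesting of $A_i$ that is isomorphic to $A_{i+1}$.  Thus the non-empty $A_i$ constitute a $k$-type, \emph{the type of the chain}.

For $a \in A_i$, let $a'$ be the parent of $a$ in $A_i$, or $\bot$ if there is none.  Let $a^\circ$ be the smallest piece containing $a$ and $a'$, or $\bot$ if $a' = \bot$.  Define the program $\Pi_A(a)$ in the same way as $\Pi(a)$, with three changes.  Use $a^\circ$ in place of $a^*$.  Use the programs $\Pi_A(C)$ for the $C \in A_{i+1}$ that contain $a$ but not $a'$ in place of $\Pi(C_1), \dots, \Pi(C_m)$.  At level $n-1$, use $\min\{\nu(b) : a' < b \leq a\}$ in place of $\nu(a)$.

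\begin{Lemma}\label{lem-reduce}
Every function of $v_{x_1}, \dots, v_{x_k}$ with finite range has the same limit value over $\Pi(\bot, x_k)$ as over $\Pi_A(x_1) \cdots \Pi_A(x_k)$.  After any run of $\Pi(\bot, x_1)$, it has the same limit value over $\Pi(x_1,x_k)$ as over $\Pi_A(x_2) \cdots \Pi_A(x_k)$.
\end{Lemma}

\begin{proof}
We rewrite the program by applying the identities of Lemma~\ref{lem-arrows} and by deleting instructions $[a]$ whose variable is no longer needed.  These steps do not change the joint limit of the surviving variables and the current word.  Each step takes place within $\Pi(\bot,x_1)$ or within a single $\Pi(x_{l-1},x_l)$, so both assertions follow.

To justify the deletions, we note the following for $a \in B_i$.
\begin{quote}
$(\dagger)$ Every variable read in $\Pi(a)$ is set in $\Pi(Y)$ for some piece $Y$ containing $a$.  If it is read in $\Pi(C)$ for a piece $C \in B_{i+1}$, then $Y \supseteq C$.
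\end{quote}
This is clear for $v_{a^*}$.  By downward induction on $i$, a variable read in $\Pi(C)$ is set in $\Pi(Z)$ for some $Z \in B_{i+2}$ containing $C$, and we may take $Y$ to be the root of $Z$.

At stage $i$ of the rewriting, the program consists of \emph{blocks} $\Pi(a',a)$ for $a \in A_i$, together with finished instructions that read only variables from $A_1, \dots, A_i$.  This is so at stage $0$.  Let $i < n-1$.  We claim that each block can be rewritten as
\begin{equation}\label{eq-block}
D^{i+1}_{a^\circ}\, \Pi(C_1) \cdots \Pi(C_m)\, D^{i+2}_\bot\, [a],
\end{equation}
where now $C_1 \supset \cdots \supset C_m$ are all the pieces that contain $a$ but not $a'$.

We proceed along the path from $a'$ to $a$.  For its first point there is nothing to do.  Suppose that $\Pi(a',b)$ has been put in the corresponding form
\[
D^{i+1}_w\, \Pi(C_1) \cdots \Pi(C_m)\, D^{i+2}_\bot\, [b].
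\]
Let $b^+$ be the next point of the path, and let $y = (b^+)^*$.  The next move is $D^{i+1}_y$.  As $y$ contains $b$, either $y$ is some $C_l$ or $y \supseteq w$.

The variable $v_b$ is not needed.  Nor are the variables set in $\Pi(C_l)$ for $C_l \subsetneq y$ needed beyond this point.  Indeed, such a $C_l$ is connected and omits $b^+$.  Since $A_i$ is closed under meets, no block branches off the path strictly between $a'$ and $a$.  So $C_l$ contains no point whose program comes later, and $(\dagger)$ applies.  All moves of these programs $\Pi(C_l)$, and the move $D^{i+2}_\bot$, come from $K_{i+1}$.  Working from right to left, we absorb them into $D^{i+1}_y$ by Lemma~\ref{lem-arrows}(\ref{it-KD}).  The condition $v_y \preceq r[i+1]$ holds when the first of them starts, and it persists because they go up in $\leq_{i+1}$.

If $y \supseteq w$, we are left with $D^{i+1}_w D^{i+1}_y$, which equals $D^{i+1}_y$ by (\ref{it-DD}).  If $y = C_l$, then $D^{i+1}_y$ now directly follows $[y]$ and so acts as $E^{i+1}$.  This move does not change $r[i+1]$, so it can be made before $[y]$.  There it is absorbed by the preceding move, by (\ref{it-KE}).  In both cases $\Pi(a',b^+)$ has the required form.  This proves the claim.

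In~\eqref{eq-block}, the pieces that meet $A_i$ only in $a$ form a final segment of $C_1, \dots, C_m$.  Once all blocks have been rewritten, $(\dagger)$ shows that the variables set in the programs of this segment are read nowhere else.  Each move in these programs is of the form $D^{i+2}_w$ or comes from $K_{i+2}$.  So they are all absorbed into $D^{i+2}_\bot$ by (\ref{it-DD}) and (\ref{it-KD}).  Grouping the remaining pieces by their intersection with $A_i$ gives the blocks $\Pi(C',C)$ for $C \in A_{i+1}$.  We have reached stage $i+1$.

At stage $n-1$, each block collapses to $\Pi_A(a)$.  This is because $D^n_{w}\,U\,D^n_{w'}\,U$ equals $D^n_{w'}\,U$ if $w' \leq w$, by (\ref{it-DD}) and (\ref{it-KD}), and equals $D^n_{w}\,U$ if $w' \geq w$, by (\ref{it-U}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-partition}]
Let $\bar{x} = (x_1 \prec \cdots \prec x_n)$ be a chain.  Its set $A_{n-1}$ has at most one point, and the constant attached to that point is $e$.  So $\Pi_A(x_1) \cdots \Pi_A(x_n)$ is determined by the type of $\bar{x}$, up to the names of its variables.  By Lemma~\ref{lem-reduce}, the limit value of $c(v_{x_1}, \dots, v_{x_n})$ over $\Pi(\bot,x_n)$ depends only on the type.  It remains to find runs in which these limit values are attained.

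For $t \preceq x_n$ and a run $\rho$ of $\Pi(\bot,t)$, let $c_{\bar{x}}(\rho)$ be the limit value of $c(v_{x_1}, \dots, v_{x_n})$ over the rest of $\Pi(\bot,x_n)$.  For fixed $t$, only finitely many functions $c_{\bar{x}}$ arise as $\bar{x}$ varies.  To see this, apply the second assertion of Lemma~\ref{lem-reduce} to the chain consisting of $t$ and those $x_l$ that lie above $t$.  The resulting program has bounded length.  Its constants lie in $[e,d]$, and the variables that it reads without setting are among the finitely many set in $\Pi(\bot,t)$.  Also, there are only finitely many possibilities for the $x_l \preceq t$.

We choose a run $\rho_t$ of $\Pi(\bot,t)$ by recursion on $t$.  Let $\rho$ be $\rho_{t^-}$, or the empty run if $t$ is the root.  The moves of $\Pi(t)$ determine an ultrafilter on the runs extending $\rho$.  Each of the finitely many functions $c_{\bar{x}}$ equals $c_{\bar{x}}(\rho)$ on a set in this ultrafilter.  Choose $\rho_t$ in the intersection of these sets.

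Using the run $\rho_t$, put $h(t) = N(t)$ and $\psi(t) = N(\iota_{n-1}(t))$.  Then $c(h(x_1), \dots, h(x_n))$ is the limit value attached to the type of $\bar{x}$, so it takes at most $\tau_n$ values.  The instruction $[\iota_{n-1}(t)]$ occurs in $\Pi(t)$ by Lemma~\ref{lem-nest}(2).  Hence $\psi(s) \preceq h(s) \preceq \psi(t)$ for $s \prec t$.  Finally, if $s \leq_{n-1} t$, then $\iota_{n-1}(s) \leq \iota_{n-1}(t)$.  Applying Lemma~\ref{lem-run} along the path between these two points gives $\psi(s) \leq_{n-1} \psi(t)$ and $\low(\psi(s), \psi(t)) = \low(s,t)$.
\end{proof}

\section{Failure of induction at the threshold}\label{sec-model}

We need two simple operations on $W = W^{e,d}$.  For $s \in W$, define $s^+$ by
\[
s^+[n-1] = s[n-1] \smf e \qquad\text{and}\qquad s^+[i] = s[i] \smf \langle s^+[i+1] \rangle \quad\text{for $i < n-1$.}
\]
Then $s \leq_{n-1} s^+$ and $\low(s,s^+) = e$.  Also, for every $s \in W$ there is a morphism $\kappa_0 \colon W \to W$ with $\kappa_0(\emptyset) = s$.  To obtain it, put $\kappa_{n-1}(x) = s[n-1] \smf x$ for $x \in W_{n-1}$, and put
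\[
\kappa_i(\langle x_1, \dots, x_m \rangle) = s[i] \smf \langle \kappa_{i+1}(x_1), \dots, \kappa_{i+1}(x_m) \rangle
\]
for $i < n-1$.  Then $\kappa_0(r)[i] = \kappa_i(r[i])$ for all $i < n$, from which it follows that $\kappa_0$ is a morphism.

\begin{Theorem}\label{thm-model}
For every $n \geq 2$, there is a model of $\rca + \ts{n}{\tau_n} + \neg\is{n+1}$.
\end{Theorem}

\begin{proof}
Let $(M,\mc{X})$ be a countable nonstandard model that is elementarily equivalent to $(\omega, \mc{P}(\omega))$.  Theorem~\ref{thm-partition} is a statement of second-order arithmetic, so it holds there.  Fix a nonstandard $d \in M$.  For $l \in \omega$, let $T_l$ be $W^{l,d}$ as defined in $M$.  The inclusion $T_{l+1} \to T_l$ is a morphism.

At stage $l \in \omega$ we choose a morphism $\psi_l \colon T_{l+1} \to T_l$ in $\mc{X}$.  For $k \leq l$, put
\[
\psi_{k,l} = \psi_k \circ \cdots \circ \psi_{l-1}, \qquad g_{k,l} = \psi_{k,l}(\emptyset), \qquad\text{and}\qquad G_k = \bigcup_{l \geq k} g_{k,l}.
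\]
Each $G_k$ will be a sequence with domain $M$.  We have $G_k = \bigcup\{\psi_k(s) : s \prec G_{k+1}\}$, so $G_k$ is recursive in $\psi_k \oplus G_{k+1}$.  Our model is $(M,\mc{S})$, where $\mc{S}$ consists of the sets that are $\Delta_1(X \oplus G_k)$ for some $X \in \mc{X}$ and $k \in \omega$.  There are countably many tasks, of two kinds.  Each has an index $k$ and is assigned to its own stage $l \geq k$.  At stages with no task, $\psi_l$ is the inclusion.

\medskip

\emph{Induction tasks.}  There is one for each $k$, each $b \in M$, and each formula $\theta(x,u)$ with parameters from $(M,\mc{X})$.  For $s \in T_l$, put
\[
Z(s) = \{x < b : (\exists u \preceq \psi_{k,l}(s))\,\theta(x,u)\}.
\]
Working in $(M,\mc{X})$, choose an $s$ for which $|Z(s)|$ is maximal.  Let $t$ result from $s$ by $b+1$ applications of the operation $^+$.  Let $\psi_l$ be the restriction to $T_{l+1}$ of a morphism $T_l \to T_l$ that sends $\emptyset$ to $t$.

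\medskip

\emph{Coloring tasks.}  A \emph{$k$-name} consists of a number $b \in M$ and a function in $\mc{X}$ that assigns to each $s \in T_k$ a number $m(s)$ and a coloring $c_s \colon [\{0, \dots, m(s)\}]^n \to b$.  We require that $m(s) \leq m(t)$ and $c_s \subseteq c_t$ whenever $s \preceq t$.  There is one task for each $k$-name.  After composing with $\psi_{k,l}$, we may regard it as an $l$-name.  Color $s_1 \preceq \cdots \preceq s_n$ in $T_l$ by
\[
c_{s_n}(m(s_1), \dots, m(s_n))
\]
if $m(s_1) < \cdots < m(s_n)$, and color all other tuples by $0$.  Obtain $\psi$ and $h$ from Theorem~\ref{thm-partition}, and let $\psi_l$ be the restriction of $\psi$ to $T_{l+1}$.

\medskip

This completes the construction.  As the $\psi_{k,l}$ are morphisms,
\begin{equation}\label{eq-stems}
g_{k,l} \leq_{n-1} g_{k,l+1} \qquad\text{and}\qquad \low(g_{k,l}, g_{k,l+1}) \geq l,
\end{equation}
with equality if $l$ carries an induction task.  If $\low(r,t) < d$, then $t[i]$ is longer than $r[i]$ for every $i < n$.  So an induction task with bound $b$ at stage $l$ makes each $g_{k,l+1}[i]$ longer than $b$.  In particular, each $G_k$ has domain $M$.

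We check that $(M,\mc{S}) \models \rca$.  The proper initial segments of $G_k$ are coded in $M$, so every $\Sigma_1(X \oplus G_k)$ relation has the form $(\exists u \prec G_k)\,\theta(x,u)$.  By maximality, its restriction to the numbers below $b$ is the coded set $Z(s)$ chosen for the corresponding task.  Hence $\Sigma_1(X \oplus G_k)$ induction holds, and the $\Delta_1(X \oplus G_k)$ sets form a model of $\rca$~\cite[Section~IX.1]{Simpson}.  The family $\mc{S}$ is a directed union of these models.

Next we check $\ts{n}{\tau_n}$.  Let $c \colon [M]^n \to b$ be computed from $X \oplus G_k$.  Running the computation for $|s|$ steps with oracle $X \oplus s$ gives a $k$-name such that $m(s)$ is unbounded along $G_k$ and $c = \bigcup_{s \prec G_k} c_s$.  Let $l$ be the stage of its task, and regard it as an $l$-name as before.  Put
\[
H = \{m(h(s)) : s \prec G_{l+1}\}.
\]
The words $h(s)$ for $s \prec G_{l+1}$ are cofinal among the initial segments of $G_l$.  So $H$ is the range of a non-decreasing unbounded function in $\mc{S}$, and it is therefore an infinite set in $\mc{S}$.  Each $n$-element subset of $H$ comes from a chain in $T_l$.  Thus $c$ takes at most $\tau_n$ values on $[H]^n$.

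Finally, we show that $\is{n+1}$ fails.  For $i < n$, let $F_i = \bigcup_{l} g_{0,l}[i]$.  These sequences have domain $M$, and $F_0 = G_0$.  By~\eqref{eq-stems}, $F_i$ converges to $F_{i+1}$ for $i < n-1$.  By induction on $i$, the graph of $F_i$ is therefore $\Sigma_{i+1}(G_0)$.  Hence
\[
I = \{j \in M : \exists x\, (\forall y > x)\, \forall z\, (F_{n-1}(y) = z \to z \geq j)\}
\]
is $\Sigma_{n+1}(G_0)$.  By~\eqref{eq-stems}, every standard number is in $I$.  The induction tasks ensure that $F_{n-1}$ takes standard values at cofinally many places, so no nonstandard number is in $I$.  Thus $I = \omega$ is a proper cut.
\end{proof}

Theorem~\ref{thm-main} now follows from Corollary~\ref{cor-PA} and Theorem~\ref{thm-model}.  For $n = 1$, it is the fact that $\ts{1}{1}$ is equivalent to $\bs{2}$~\cite{Hirst}.  We have $\tau_n = \cat_{n-1}$ for $n \leq 3$ and $\tau_n > \cat_{n-1} + 1$ for $n \geq 4$.  So Question~\ref{q-MY} has a positive answer exactly for $n \leq 3$.

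Our construction starts from a model of full second-order arithmetic, and so it does not identify the first-order part of $\ts{n}{\ell}$ when $\ell \geq \tau_n$.  For $n = 2$, the following question has a positive answer by~\cite{SlamanYokoyama}.

\begin{Question}
For $n \geq 3$, is $\rca + \ts{n}{\tau_n}$ a $\Pi^1_1$-conservative extension of $\rca + \bs{n+1}$?
\end{Question}

\end{document}
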